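\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand\Rset{\mathbb{R}}
\newcommand\Nset{\mathbb{N}}
\newcommand\Zset{\mathbb{Z}}
\newcommand{\FS}{{\mathcal F}_S}
\newcommand{\cFS}{\bar{\mathcal F}_S}
\newcommand{\PS}{{\mathcal P}_S}
\newcommand{\PL}{{\mathcal P}_\Lambda}
\newcommand{\JL}{{\mathcal J}_\Lambda}
\newcommand{\cJL}{\bar{\mathcal J}_\Lambda}
\newcommand{\CX}{{\mathcal C}_X}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand\GS[1]{{\big[ {#1} \big]_Q}}
\newcommand{\proof}{\noindent \textbf{Proof}\ }
\newcommand{\qede}{\hfill$\square$\bigskip}

{\theorembodyfont{\rmfamily}\newtheorem{prop}{Proposition}}
{\theorembodyfont{\rmfamily}\newtheorem{thm}{Theorem}}
{\theorembodyfont{\rmfamily}\newtheorem{lem}{Lemma}}

\begin{document}

\title{Parametrization by convex sets of intersections of orbits in Hilbert space}
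\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a bounded symmetric operator on $\ell^2$ with simple spectrum, of arbitrary spectral
type, and let $\FS$ be the intersection of its orbits under conjugation by orthogonal and by
triangular operators. Fix $X=\diag(x_1>x_2>\ldots>0)$ of trace class. We show that the map taking
an operator with spectral resolution $E$ to the measure $\tr X E(\cdot)$ extends to a homeomorphism
from the closure of $\FS$ onto an explicit convex set. Its inverse satisfies H\"older estimates whose
constants depend only on $X$. As a consequence, all bounded Jacobi operators are parametrized by a
single convex set of measures, and the closure of an isospectral set of positive Jacobi operators of
trace class is an infinite permutohedron. The trace condition is sharp: for every compact $X$ of this
form with infinite trace, injectivity fails on some intersection $\FS$.
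\end{abstract}
\bigskip

\textit{Keywords:} Toda flows, QR decomposition, moment map, Jacobi operators
\medskip

\textit{Mathematical subject classification:} Primary 37K10, 47B36, Secondary 53D20, 15A29

\section{Introduction}

The link between Jacobi matrices and convex polytopes goes back to the Toda lattice. Flaschka
\cite{F} wrote the lattice as an isospectral evolution of Jacobi matrices, and Moser \cite{M} used
the first coordinates of the eigenvectors to parametrize the set $\JL$ of Jacobi matrices with the
spectrum of $\Lambda=\diag(\lambda_1>\ldots>\lambda_n)$. These coordinates collapse most of the
boundary of $\JL$. Tomei \cite{T} showed that the closure is in fact homeomorphic to the
permutohedron, the convex hull of the permutations of $(\lambda_1,\ldots,\lambda_n)$. Bloch, Flaschka
and Ratiu \cite{BFR} then derived an explicit homeomorphism from Atiyah's theorem on orbits of complex
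tori \cite{A}. Their map, the \textsl{BFR map}, sends $S=U^T\Lambda U$ to the diagonal of
$U\Lambda U^T$.

Leite and Tomei \cite{LT} found the natural domain of this construction. The \textsl{slice} through
$S$ is
$$
\FS=\{Q^TSQ,\ Q \hbox{ orthogonal}\}\cap\{RSR^{-1},\ R\in Up^+\},
$$
where $Up^+$ is the group of invertible upper triangular operators with positive diagonal. It consists
of the points reached from $S$ by Toda flows.

\begin{thm}\label{finite}(Bloch--Flaschka--Ratiu, Leite--Tomei)
For a real symmetric matrix $S$ with simple spectrum, the BFR map is a homeomorphism from the closure
of $\FS$ onto a convex polytope. If $S$ is a Jacobi matrix, the polytope is the permutohedron.
\end{thm}

Toda flows also act on bounded operators, as shown by Deift, Li and Tomei \cite{DLT}, and one may ask
what becomes of Theorem \ref{finite}. Several convexity theorems are known in infinite dimensions:
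for loop groups \cite{AP}, for area preserving maps of the annulus \cite{BFR2}, and for diagonals of
operators \cite{N,AK,KW}. They describe the image of a moment map on a whole orbit, in the manner of
the Schur--Horn theorem, and the map is then far from injective. To our knowledge no counterpart of
Theorem \ref{finite} was available; recent work on Toda flows and isospectral sets, such as
\cite{MT,MaT}, concerns matrices. The finite dimensional proofs rely on compactness and on a finite
list of faces. Neither is present for operators, which may also have no eigenvectors at all.

In this paper we prove the theorem for operators and find the exact condition under which it holds.
Let $e_1,e_2,\ldots$ be the canonical basis of the real space $\ell^2$ and let $V_k$ be the span of
$e_1,\ldots,e_k$. Fix
$$
X=\diag(x_1>x_2>\ldots>0),\qquad x_k\to0,\qquad c_k=x_k-x_{k+1}.
$$
To a bounded symmetric operator $T$ with spectral resolution $E_T$ we associate the measure
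$$
\nu_T(A)=\tr X E_T(A)=\sum_k x_k\,\|E_T(A)e_k\|^2 .
$$
If $T=U^T\Lambda U$ and $X=\Lambda$, the masses of $\nu_T$ at the eigenvalues are the diagonal
entries of $U\Lambda U^T$. Thus $T\mapsto\nu_T$ extends the BFR map.

Let $S$ have simple spectrum, that is, a cyclic vector, and write $E=E_S$. Each point of $\FS$ is
$Q^TSQ$, where $Q$ is the orthogonal factor in the QR decomposition of $e^{u(S)}$ for some bounded
Borel function $u$. We will see that the point determines $Q$, and we identify the two. The
\textsl{closure} $\cFS$ is taken in the set of isometries of $\ell^2$, where convergence means norm
convergence of each column. For matrices this gives the usual closure. On $\cFS$ the BFR map is
$$
F(Q)(A)=\sum_k x_k\,\|E(A)Qe_k\|^2 .
$$
When $\tr X<\infty$, set
$$
\rho(A)=\sum_k c_k\dim E(A)V_k ,
$$
and let $\PS$ be the convex set of positive measures $\nu$ on $\Rset$ of mass $\tr X$ such that
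$\nu(A)\le\rho(A)$ for every Borel set $A$. Measures carry the total variation norm. Finally, let
$$
\gamma_1=\sqrt{2/c_1},\qquad \gamma_k=\sqrt{2(k-1)/c_{k-1}}+\sqrt{2k/c_k}\quad(k\ge2).
$$

\begin{thm}\label{main}
Suppose $\tr X<\infty$ and let $S$ be a bounded symmetric operator with simple spectrum. Then
$F\colon\cFS\to\PS$ is a homeomorphism, and for all $Q,Q'\in\cFS$ and all $k$,
\begin{equation}\label{holder}
\|Qe_k-Q'e_k\|\le\gamma_k\,\|F(Q)-F(Q')\|^{1/2}.
\end{equation}
If $S$ has a basis of eigenvectors, the extreme points of $\PS$ are the images of those $Q\in\cFS$
whose columns are eigenvectors, and $\PS$ is their closed convex hull.
\end{thm}

The constants in (\ref{holder}) do not depend on $S$. The proof covers matrices as well, and the
estimate appears to be new already there. For instance, take $x_k=n+1-k$. Two $n\times n$ Jacobi
matrices $J,J'$ with the same spectrum then have entries differing by at most
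$4\sqrt{2n}\,\|J\|\,\|\nu_J-\nu_{J'}\|^{1/2}$, however close the eigenvalues are. In Moser's
coordinates the inverse map is not even uniformly continuous for $n\ge3$.

A \textsl{Jacobi operator} is a bounded symmetric tridiagonal operator with positive entries next to
the diagonal. For these operators the different slices fit together. Let $\CX$ be the convex set of
positive, compactly supported measures $\nu$ of mass $\tr X$ such that
$$
\nu(A)<x_1+\ldots+x_m\quad\hbox{for every set $A$ of $m$ points},\quad m=1,2,\ldots
$$

\begin{thm}\label{favard}
Suppose $\tr X<\infty$. The map $J\mapsto\nu_J$ is a bijection from the set of all Jacobi operators
onto $\CX$. For operators of norm at most $M$ it is a homeomorphism, for entrywise convergence of
operators and weak convergence of measures, and
$$
|J_{kl}-J'_{kl}|\le M(\gamma_k+\gamma_l)\,\|\nu_J-\nu_{J'}\|^{1/2}.
$$
\end{thm}

In particular a Jacobi operator is determined by the numbers $\tr XJ^m$, and every compactly supported
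measure of mass $\tr X$ without atoms arises from exactly one of them.

Now make the original choice $X=\Lambda=\diag(\lambda_1>\lambda_2>\ldots>0)$, with $\lambda_k\to0$.
Let $\JL$ be the set of Jacobi operators orthogonally conjugate to $\Lambda$, and let $\cJL$ be its
closure among injective operators, for entrywise convergence. When $\tr\Lambda<\infty$, the
\textsl{infinite permutohedron} $\PL\subset\ell^1$ consists of the nonnegative sequences with sum
$\tr\Lambda$ in which any $m$ terms add to at most $\lambda_1+\ldots+\lambda_m$.

\begin{thm}\label{sharp}
The BFR map is injective on every slice in the orthogonal orbit of $\Lambda$ if and only if
$\tr\Lambda<\infty$. In this case it is a homeomorphism from $\cJL$ onto $\PL$.
\end{thm}

Section 2 describes slices in terms of the QR decomposition. In Section 3 we prove (\ref{holder}),
which takes the place of compactness. Section 4 identifies the image of $F$, with its faces and
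vertices. Jacobi operators are treated in Section 5. In Section 6 we construct the counterexample for
infinite trace, and show that no such example exists inside the slice of a Jacobi operator in $\JL$.
Whether the BFR map is injective on the whole of $\cJL$ when $\tr\Lambda=\infty$ is left open, and we
do not consider smooth structures.

The argument rests on two facts:
\begin{itemize}
\item a Toda flow moves spectral mass monotonically across each level set of its generator $u$, and
the amount moved controls the distance travelled;
\item $F$ is the gradient of a convex function of $u$.
\end{itemize}
The second is the classical idea behind the convexity of torus orbits. When the flag $(V_k)$ is
replaced by one finite dimensional subspace, prescribing $F$ is the problem of radial isotropic
position \cite{B}, or of balanced metrics \cite{BLY,D}. The proof of the first is close in spirit to
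the comparison of a frame with its rescaling used by Hamilton and Moitra \cite{HM} for the Paulsen
problem.

\section{The slice by an operator}

Until Section 6 we assume $\tr X<\infty$. Summation by parts gives $\sum_k kc_k=\tr X$. Sections 2 to 4
apply also to $n\times n$ matrices, with $x_{n+1}=0$; adding a constant to $X$ only translates $F$, so
positivity of the $x_k$ is then no restriction.

Let $M$ be bounded and invertible. The Gram--Schmidt process applied to its columns gives an isometry
$Q=\GS{M}$ with $QV_k=MV_k$ for all $k$. The range of $Q$ is closed and dense, so $Q$ is orthogonal, and
$R=Q^TM$ belongs to $Up^+$. The factorization $M=QR$ is unique. Denote by ${\mathcal B}$ the Banach space
of bounded Borel functions on $\Rset$, with the supremum norm, and for $u\in{\mathcal B}$ set
$$
Q_u=\GS{e^{u(S)}},\qquad S_u=Q_u^T\,S\,Q_u .
$$
For polynomial $u$, the curves $t\mapsto S_{tu}$ are the Toda flows \cite{DLT}. The next proposition and
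its proof are as for matrices \cite{LT}.

\begin{prop}\label{slice}
$\FS=\{S_u,\ u\in{\mathcal B}\}$, and $\nu_{S_u}=F(Q_u)$.
\end{prop}

\proof
If $e^{u(S)}=QR$, then $QR$ commutes with $S$, so that $Q^TSQ=RSR^{-1}$. Conversely, this equality
implies that $QR$ commutes with $S$. The spectrum being simple, $QR=f(S)$ for a bounded Borel function
$f$, which we may take bounded away from zero. Write $f=\theta e^u$ with $\theta=\pm1$. Since $\theta(S)$
is orthogonal, uniqueness of the factorization gives $Q=\theta(S)Q_u$, and therefore $Q^TSQ=S_u$. The
last assertion holds because $S_u$ has spectral resolution $Q_u^TEQ_u$.
\qede

As in the introduction, $\cFS$ is the closure of $\{Q_u,\ u\in{\mathcal B}\}$ for convergence of columns.
For an isometry $Q$ we write $q_k=Qe_k$, we let $P_k$ be the orthogonal projection on $QV_k$, and we put
$$
\omega_k=q_1\wedge\ldots\wedge q_k ,
$$
a unit vector in the $k$-th exterior power of $\ell^2$. Primes refer to a second isometry $Q'$. Since
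$x_j=\sum_{k\ge j}c_k$, we have
\begin{equation}\label{layers}
F(Q)(A)=\sum_k c_k\tr E(A)P_k .
\end{equation}

\begin{prop}\label{inclusion}
The map $F$ is continuous. For $Q\in\cFS$, the rank of $E(A)P_k$ is at most $\dim E(A)V_k$, and
$F(Q)\in\PS$.
\end{prop}

\proof
For $|h|\le1$ we have $|\langle h(S)q_k,q_k\rangle-\langle h(S)q'_k,q'_k\rangle|\le2\|q_k-q'_k\|$. Hence
$\|F(Q)-F(Q')\|\le2\sum_kx_k\|q_k-q'_k\|$, and continuity follows by dominated convergence. For $Q=Q_u$
the range of $E(A)P_k$ is $e^{u(S)}E(A)V_k$, and rank cannot increase in a norm limit. The trace of the
positive contraction $P_kE(A)P_k$ is at most its rank, so (\ref{layers}) gives $F(Q)(A)\le\rho(A)$.
Clearly $F(Q)$ has mass $\tr X$.
\qede

\section{Monotonicity of the Toda action}

We start with an example. Let $S$ be a nondiagonal $2\times2$ matrix. In a suitable basis of
eigenvectors, $q_1=(\cos\theta,\sin\theta)$, where $\theta$ ranges over $[0,\pi/2]$ as $Q$ ranges over
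$\cFS$. The two masses of $F(Q)$ are $x_2+c_1\cos^2\theta$ and $x_2+c_1\sin^2\theta$. Moving a distance
of order $\theta$ away from the vertex $\theta=0$ changes $F$ by $2c_1\sin^2\theta$. So the exponent
$1/2$ in (\ref{holder}) cannot be improved.

The general estimate comes from splitting a subspace into directions which behave like the single
vector $q_1$ of the example.

\begin{lem}\label{key}
Let $V$ be a subspace of dimension $k$, let $u\in{\mathcal B}$, and let $P$, $P'$ be the orthogonal
projections on $V$ and $e^{u(S)}V$. Then, for every real $t$,
$$
\delta(t)=\tr E(\{u>t\})\,(P'-P)\ \ge\ 0 .
$$
If $\omega$ is a unit $k$-vector spanning $V$ and $\omega'$ is its normalized image under $e^{u(S)}$, then
$$
\|\omega-\omega'\|^2\le4k\,\sup_t\delta(t).
$$
\end{lem}

\proof
Diagonalize the quadratic form $\|e^{u(S)}\phi\|^2$ on $V$. This gives an orthonormal basis
$\phi_1,\ldots,\phi_k$ of $V$ for which the vectors $e^{u(S)}\phi_a$ are orthogonal, with norms
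$\sigma_a>0$. Put $g_a=e^u/\sigma_a$. The vectors $\phi'_a=g_a(S)\phi_a$ form an orthonormal basis of
$e^{u(S)}V$. Let $m_a=\|E(\cdot)\phi_a\|^2$. Then
$$
\delta(t)=\sum_a\delta_a(t),\qquad \delta_a(t)=\int_{\{u>t\}}(g_a^2-1)\,dm_a .
$$
The function $g_a^2-1$ has integral zero for $m_a$, and it has the sign of $u-\log\sigma_a$. If
$t\ge\log\sigma_a$ it is positive on $\{u>t\}$, and otherwise it is negative on the complement. In both
cases $\delta_a(t)\ge0$, which proves the first claim.

Write $\delta^*=\sup_t\delta(t)$. As $(1-g)^2\le|1-g^2|$ for $g\ge0$,
$$
\|\phi_a-\phi'_a\|^2=\int(1-g_a)^2dm_a\le\int|1-g_a^2|\,dm_a=2\,\delta_a(\log\sigma_a)\le2\delta^* .
$$
Let $s_1,\ldots,s_k\in[0,1]$ be the eigenvalues of the compression of $I-P'$ to $V$. Their sum is
$\sum_a\|(I-P')\phi_a\|^2\le2k\delta^*$, and $\langle\omega,\omega'\rangle^2=\prod_a(1-s_a)$. Moreover
$\langle\omega,\omega'\rangle>0$, because this number is a positive multiple of the determinant of the
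compression of $e^{u(S)}$ to $V$. Hence
$$
\|\omega-\omega'\|^2=2-2\langle\omega,\omega'\rangle\le2-2\prod_a(1-s_a)\le2\sum_as_a\le4k\delta^* .
$$
\qede

\begin{prop}\label{estimate}
For $u,u'\in{\mathcal B}$, the measure $F(Q_{u'})-F(Q_u)$ gives nonnegative mass to each set
$\{u'-u>t\}$. Inequality (\ref{holder}) holds on $\cFS$.
\end{prop}

\proof
Let $Q=Q_u$ and $Q'=Q_{u'}$. The normalized image of $\omega_k$ under $e^{(u'-u)(S)}$ is $\omega'_k$. Apply
Lemma \ref{key} to $V=QV_k$ and to the function $u'-u$, and call the resulting function $\delta^{(k)}$.
By (\ref{layers}),
\begin{equation}\label{flux}
\big(F(Q')-F(Q)\big)(\{u'-u>t\})=\sum_kc_k\,\delta^{(k)}(t),
\end{equation}
a sum of nonnegative terms. The two measures have equal mass, so the left side is at most half of
$\Delta=\|F(Q)-F(Q')\|$. Therefore $\delta^{(k)}(t)\le\Delta/(2c_k)$ for all $t$, and the lemma gives
$$
\|\omega_k-\omega'_k\|^2\le2k\Delta/c_k .
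$$
This is (\ref{holder}) for $k=1$. For $k\ge2$ use the identity
$\langle q_k,v\rangle=\langle\omega_k,\omega_{k-1}\wedge v\rangle$. Since
$\|\alpha\wedge v\|\le\|\alpha\|\,\|v\|$ for any multivector $\alpha$ and any vector $v$, it yields
$$
\|q_k-q'_k\|\le\|\omega_k-\omega'_k\|+\|\omega_{k-1}-\omega'_{k-1}\|\le\gamma_k\Delta^{1/2}.
$$
The inequality passes to $\cFS$ by continuity of $F$.
\qede

\begin{prop}\label{closed}
The operator $S_u$ determines $Q_u$. The map $F$ is a homeomorphism from $\cFS$ onto the closure
${\mathcal K}$ of $\{F(Q_u),\ u\in{\mathcal B}\}$.
\end{prop}

\proof
By (\ref{holder}), $F$ is injective and its inverse is continuous. The first claim then follows from
$F(Q_u)=\nu_{S_u}$. If a sequence $F(Q_{u_j})$ converges, (\ref{holder}) shows that each column of
$Q_{u_j}$ is a Cauchy sequence. The limiting isometry lies in $\cFS$ and is mapped to the limiting measure.
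\qede

For matrices, $\cFS$ is compact and $F(Q)$ depends only on $Q^TSQ$. So $Q\mapsto Q^TSQ$ identifies
$\cFS$ with the closure of the slice in the space of matrices.

\section{Faces and vertices of $\cFS$ and its image}

We must show that ${\mathcal K}=\PS$. We first prove that ${\mathcal K}$ is convex, and then compute its
support function from the asymptotics of Toda flows. We use Ekeland's variational principle \cite{E}: if
$\Psi$ is a continuous function on a Banach space which is bounded below, then for every $\epsilon>0$
there is a point $u$ with $\Psi(v)\ge\Psi(u)-\epsilon\|v-u\|$ for all $v$.

\begin{prop}\label{convex}
The set ${\mathcal K}$ is convex.
\end{prop}

\proof
On ${\mathcal B}$ define
$$
\Phi(u)=\sum_kc_k\log\|e^{u(S)}e_1\wedge\ldots\wedge e^{u(S)}e_k\| .
$$
The $k$-th logarithm vanishes at $u=0$. Its derivative at $u$ in the direction $h$ is $\tr h(S)P_k$,
with $P_k$ computed from $Q_u$, and this is bounded by $k\|h\|$. Since $\sum kc_k<\infty$, the function
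$\Phi$ is Lipschitz, and by (\ref{layers}) its directional derivative is $\int h\,dF(Q_u)$. For $t<t'$,
the measure $\eta=F(Q_{u+t'h})-F(Q_{u+th})$ has mass zero, so Proposition \ref{estimate} gives
$$
\int h\,d\eta=\int_{\Rset}\eta(\{h>s\})\,ds\ge0 .
$$
Thus $\Phi$ is convex.

For a finite measure $\nu$ let $\Psi_\nu(u)=\Phi(u)-\int u\,d\nu$. If $\nu=F(Q_v)$, this convex function
has vanishing directional derivatives at $v$, and so it is bounded below. As $\Psi_\nu$ is affine in $\nu$,
it is also bounded below when $\nu$ is a convex combination of measures $F(Q_v)$. For such $\nu$ and any
$\epsilon>0$, Ekeland's principle provides $u$ with
$$
\Big|\int h\,d(F(Q_u)-\nu)\Big|\le\epsilon\|h\|\quad\hbox{for all }h\in{\mathcal B}.
$$
This says that $\|F(Q_u)-\nu\|\le\epsilon$. Hence ${\mathcal K}$ is the closed convex hull of the measures
$F(Q_v)$.
\qede

\begin{lem}\label{limit}
Let $h$ take the values $h_1>\ldots>h_m$ on the sets of a Borel partition $B_1,\ldots,B_m$ of $\Rset$, and
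let $A_j=B_1\cup\ldots\cup B_j$. Then $F(Q_{th})(A_j)\to\rho(A_j)$ as $t\to\infty$, for each $j$.
\end{lem}

\proof
Fix $k$. The subspaces $W_j=V_k\cap\ker E(A_j)$ decrease from $W_0=V_k$ to $W_m=0$. For each $j$ choose a
basis of a complement of $W_j$ in $W_{j-1}$. For a vector $v$ in this basis,
$$
e^{-th_j}e^{th(S)}v\longrightarrow E(B_j)v .
$$
These limits are linearly independent, since $E(B_j)$ is injective on the complement and the ranges of
the $E(B_j)$ are orthogonal. So the projection $P_k$ of $Q_{th}$ converges to the projection on their
span. It follows that $\tr E(A_j)P_k$ tends to $k-\dim W_j=\dim E(A_j)V_k$. Now apply dominated
convergence to (\ref{layers}).
\qede

\begin{prop}\label{onto}
${\mathcal K}=\PS$.
\end{prop}

\proof
By Proposition \ref{inclusion}, ${\mathcal K}\subset\PS$. Let $\mu=F(I)$. If $\mu(A)=0$ then $E(A)=0$ and
$\rho(A)=0$, so we may regard $\PS$ as a subset of $L^1(\mu)$. Suppose that $\nu\in\PS$ is not in the closed
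convex set ${\mathcal K}$. By the Hahn--Banach theorem there is $h\in{\mathcal B}$ with
$$
\int h\,d\nu>\sup_{\eta\in{\mathcal K}}\int h\,d\eta .
$$
The inequality survives small uniform perturbations of $h$, so we may take $h$ as in Lemma \ref{limit}. Then
\begin{align*}
\int h\,d\nu&=h_m\tr X+\sum_{j<m}(h_j-h_{j+1})\,\nu(A_j)\\
&\le h_m\tr X+\sum_{j<m}(h_j-h_{j+1})\,\rho(A_j)=\lim_{t\to\infty}\int h\,dF(Q_{th}),
\end{align*}
a contradiction.
\qede

As for matrices, the faces $\nu(A)=\rho(A)$ come from reducible points.

\begin{prop}\label{faces}
If $Q\in\cFS$ and $F(Q)(A)=\rho(A)$, then $Q^TE(A)Q$ is a diagonal projection.
\end{prop}

\proof
By Proposition \ref{inclusion} and (\ref{layers}), the trace of each positive contraction $P_kE(A)P_k$
equals its rank. So it is a projection, which forces $(I-P_k)E(A)P_k=0$. Thus $E(A)$ commutes with every
$P_k$, and each $q_k$ is an eigenvector of $E(A)$.
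\qede

For the rest of the section, let $S$ have an orthonormal basis of eigenvectors $\psi_i$. We identify a
measure in $\PS$ with the sequence of its masses at the eigenvalues, so that $\PS\subset\ell^1$. For a set
$I$ of $k$ indices, let $\psi_I$ be the exterior product of the $\psi_i$, $i\in I$, in increasing order, and
consider the minor $U_I=\langle\psi_I,e_1\wedge\ldots\wedge e_k\rangle$. Following \cite{LT}, an
\textsl{accessible vertex} is a point of $\cFS$ with columns $q_k=\pm\psi_{\pi(k)}$. The map $\pi$ is
injective, but in infinite dimensions it need not be onto.

\begin{prop}\label{vertices}
An injection $\pi$ comes from an accessible vertex if and only if $U_{\{\pi(1),\ldots,\pi(k)\}}\ne0$ for all
$k$. The images of the accessible vertices are the extreme points of $\PS$, and $\PS$ is their closed convex
hull.
\end{prop}

\proof
For $Q=Q_u$, the coordinate $\langle\omega_k,\psi_I\rangle$ is a positive multiple of $U_I$. So $U_I=0$
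forces this coordinate to vanish on all of $\cFS$, and the condition is necessary. Conversely, fix $K$, let $h$
equal $K+1-j$ at the eigenvalue of $\psi_{\pi(j)}$ for $j\le K$, and let $h$ vanish elsewhere. For $k\le K$,
the sum of $h$ over $I=\{\pi(1),\ldots,\pi(k)\}$ exceeds its sum over any other set of $k$ indices by at least
1. Hence along $Q_{th}$ the vector $\omega_k$ tends to $({\rm sign}\,U_I)\,\psi_I$. The first $K$ columns
therefore tend to $\pm\psi_{\pi(k)}$, with signs independent of $K$. Letting $K$ grow we obtain the vertex.

The image of this vertex has mass $x_k$ at the index $\pi(k)$. It attains the upper bound $x_1+\ldots+x_k$ on
each set $\{\pi(1),\ldots,\pi(k)\}$. These equalities single it out in $\PS$, so it is extreme.

Now take any $Q\in\cFS$. By (\ref{layers}), $F(Q)=\sum_kc_kd^{(k)}$ with $d^{(k)}_i=\|P_k\psi_i\|^2$. The
Cauchy--Binet formula gives
$$
d^{(k)}=\sum_{|I|=k}\langle\omega_k,\psi_I\rangle^2\,{\bf 1}_I ,
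$$
a convex combination of indicators of sets with $U_I\ne0$. For such a set the projections on $V_k$ of the
$\psi_i$, $i\in I$, are independent, so $I$ has at most $\dim E(A)V_k$ indices with eigenvalue in $A$. Replacing
$d^{(k)}$ by ${\bf 1}_I$ in the sum for $F(Q)$ thus gives a point of $\PS$. These points are distinct and $F(Q)$
is their average. If $F(Q)$ is extreme, only one $I$ occurs for each $k$, and $Q$ is a vertex.

Finally, by a theorem of Lindenstrauss \cite{L}, a closed bounded convex subset of $\ell^1$ is the closed convex
hull of its extreme points.
\qede

Propositions \ref{estimate}, \ref{closed}, \ref{onto} and \ref{vertices} together prove Theorem \ref{main}.

\section{Jacobi operators}

Recall that $J\mapsto\mu_J=\|E_J(\cdot)e_1\|^2$ is a bijection between Jacobi operators and probability measures
with infinite, compact support. If $S$ is a Jacobi operator and $\mu=\mu_S$, we identify $\ell^2$ with $L^2(\mu)$.
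Then $S$ is multiplication by the variable, the $e_k$ are the orthonormal polynomials, and $V_k$ consists of the
polynomials of degree less than $k$.

\begin{prop}\label{jacobi}
Let $S$ be a Jacobi operator with $\mu_S=\mu$.
\begin{enumerate}
\item If $E(A)$ has finite rank $m$, then $\rho(A)=x_1+\ldots+x_m$. Otherwise $\rho(A)=\tr X$.
\item For $Q\in\cFS$, the operator $T=Q^TSQ$ is tridiagonal, with nonnegative entries next to the diagonal.
Moreover $SQ=QT$ and $F(Q)=\nu_T$.
\item Every Jacobi operator $J$ with $\mu_J\ll\mu$ equals $Q^TSQ$ for some $Q\in\cFS$.
\end{enumerate}
\end{prop}

\proof
If $E(A)$ has rank $m\le\infty$, the restriction of $\mu$ to $A$ has $m$ points in its support. By polynomial
interpolation, $\dim E(A)V_k=\min(k,m)$. This gives (1).

The columns of $Q_u$ are the products of $e^u$ with the orthonormal polynomials of $e^{2u}\mu$. They satisfy a
recurrence
$$
Sq_k=b_{k-1}q_{k-1}+a_kq_k+b_kq_{k+1},\qquad a_k=\langle Sq_k,q_k\rangle,\quad b_k=\langle Sq_k,q_{k+1}\rangle>0,
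$$
with $b_0=0$. The recurrence passes to limits, with $b_k\ge0$. Thus $SQ=QT$ on $\cFS$. It follows that
$E(A)Q=QE_T(A)$, and so $F(Q)=\nu_T$.

For (3), write $\mu_J=f^2\mu$ with $f\ge0$, and let $e^{u_j}$ be $f$ truncated to the interval $[1/j,j]$. Then
$e^{u_j}p\to fp$ in $L^2(\mu)$ for every polynomial $p$. The functions $fe_k$ are linearly independent, because
$\mu_J$ has infinite support. By continuity of the Gram--Schmidt process, the columns of $Q_{u_j}$ converge to the
products of $f$ with the orthonormal polynomials of $\mu_J$. The limit $Q$ satisfies $Q^TSQ=J$.
\qede

\noindent \textbf{Proof of Theorem \ref{favard}}\
Let $J$ be a Jacobi operator and let $A$ have $m$ points. The projection $E_J(A)$ has rank at most $m$, so its
diagonal entries lie in $[0,1]$ and add to at most $m$. As $x$ is strictly decreasing,
$\nu_J(A)\le x_1+\ldots+x_m$, with equality only if $E_J(A)$ is the projection on $V_m$. This is impossible, since
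$V_m$ is not invariant under $J$. Hence $\nu_J\in\CX$.

Given $J$ and $J'$ of norm at most $M$, let $S$ be the Jacobi operator with $\mu_S=(\mu_J+\mu_{J'})/2$. Then
$\|S\|\le M$. By Proposition \ref{jacobi}, $J=Q^TSQ$ and $J'=Q'^TSQ'$, where $Q,Q'\in\cFS$ have images $\nu_J$ and
$\nu_{J'}$. Since $J_{kl}=\langle Sq_k,q_l\rangle$, the stated estimate follows from (\ref{holder}). In particular
the map is injective.

Next we observe that a bounded symmetric tridiagonal operator $T$ with $\nu_T\in\CX$ has no zero entry next to the
diagonal. Otherwise some $V_m$ would be invariant. The set $A$ of eigenvalues of $T$ on $V_m$ would have at most $m$
points, and $\nu_T(A)\ge x_1+\ldots+x_m$.

Take $\nu\in\CX$. Its support is infinite, since $\tr X>x_1+\ldots+x_m$ for all $m$. Let $S$ be the Jacobi operator
with $\mu_S=\nu/\tr X$. By item (1) of Proposition \ref{jacobi}, $\nu\in\PS$. Theorem \ref{main} and item (2) provide
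a tridiagonal $T$ with $\nu_T=\nu$, and by the observation $T$ is a Jacobi operator. So the map is onto.

Finally, consider the symmetric tridiagonal operators of norm at most $M$ with nonnegative entries next to the
diagonal. They form a compact metrizable space for entrywise convergence, on which $T\mapsto\nu_T$ is weakly
continuous, because the moments $\tr XT^m$ are continuous. If $\nu_{J_j}\to\nu_J$ weakly, every limit point $T$ of the
sequence $J_j$ satisfies $\nu_T=\nu_J$. By the observation and by injectivity, $T=J$.
\qede

\begin{prop}\label{permutohedron}
If $X=\Lambda$ has finite trace, the BFR map is a homeomorphism from $\cJL$ onto $\PL$.
\end{prop}

\proof
The set $\JL$ consists of the Jacobi operators for which $\mu_J$ is carried by $\{\lambda_i\}$ and charges each
$\lambda_i$. Fix $S\in\JL$. By Proposition \ref{jacobi}, $\PS=\PL$.

We claim that $T\mapsto\nu_T$ is continuous on $\cJL$ in total variation. Let $T_j\to T$ in $\cJL$. The measures
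$\nu_{T_j}$ converge weakly to $\nu_T$. All of them are supported in the closed set $\{\lambda_i\}\cup\{0\}$, and none
charges $0$, since the operators are injective. Each $\lambda_i$ is isolated, so the masses at $\lambda_i$ converge. As
the total masses are equal, convergence holds in $\ell^1$.

The map $Q\mapsto Q^TSQ$ is continuous and takes $\cFS$ into $\cJL$: each $S_u$ lies in $\JL$, and $T=Q^TSQ$ is injective
because $QT=SQ$. It is also onto. Indeed, let $T\in\cJL$ be the limit of $J_j\in\JL$, and write $J_j=Q_j^TSQ_j$ with
$Q_j\in\cFS$. By the claim, $F(Q_j)=\nu_{J_j}$ converges in total variation. By Theorem \ref{main}, $Q_j$ converges to
some $Q\in\cFS$, and then $T=Q^TSQ$.

We have factored the homeomorphism $F\colon\cFS\to\PL$ as a continuous surjection onto $\cJL$ followed by the continuous
map $T\mapsto\nu_T$. Both factors must then be homeomorphisms.
\qede

\section{Outside the trace class}

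We now allow $\tr X=\infty$. Let $\Lambda$ be a bounded diagonal operator with distinct entries, and let
$S=U^T\Lambda U$ with $U$ orthogonal. The BFR map $\diag UXU^T$ is still defined. By Proposition \ref{slice}, whose first
assertion does not involve $X$, the points of $\FS$ are obtained on replacing $U$ by $\GS{DU}$, where $D$ is positive,
diagonal, bounded and invertible.

Identity (\ref{flux}) came from interchanging a sum over the spectrum with a sum over $k$. Without a finite trace this step
may fail. A Toda flow can then carry a steady current which enters from infinity and leaves to infinity, with no change in
the mass at any eigenvalue. Recall that $S$ is \textsl{irreducible} if no proper nonempty set of canonical vectors spans a
closed invariant subspace.

\begin{prop}\label{counter}
If $\tr X=\infty$, there is an irreducible $S=U^T\Lambda U$ whose slice contains two distinct points with the same image
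under the BFR map.
\end{prop}

\proof
Choose numbers $d_\ell\in[1,2]$, strictly increasing in $\ell\in\Zset$. For an angle $\theta\in[0,\pi/2)$ define $\theta'$ by
$\tan\theta'=(d_{\ell+1}/d_\ell)\tan\theta$, and put
$$
\varphi_\ell(\theta)=\sin^2\theta'-\sin^2\theta .
$$
This function is continuous, with $\varphi_\ell(0)=0$ and $\varphi_\ell(\pi/4)>0$.

To each odd $k$ assign a multiple $k^*>k$ of 4, different for different $k$, such that $x_{k^*}\le x_k/2$. Since $x$ is
decreasing, the sum of $x_k-x_{k^*}$ over odd $k$ diverges. We can therefore partition the odd numbers into finite sets
$G_\ell$, $\ell\in\Zset$, such that
$$
w_\ell=\sum_{k\in G_\ell}(x_k-x_{k^*})\ge1/\varphi_\ell(\pi/4).
$$
Choose $\theta_\ell\in(0,\pi/4]$ with $w_\ell\,\varphi_\ell(\theta_\ell)=1$.

Next partition the row indices into blocks $A_\ell$, $\ell\in\Zset$, whose sizes $N_\ell$ are powers of 2 larger than
$|G_{\ell-1}|+|G_\ell|$. In $\Rset^{A_\ell}$ take an orthonormal Hadamard basis, whose vectors have all coordinates equal to
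$\pm N_\ell^{-1/2}$. For $k\in G_\ell$ select a basis vector $y_k$ in $\Rset^{A_\ell}$ and a basis vector $z_k$ in
$\Rset^{A_{\ell+1}}$, never using a vector twice. Define
$$
Ue_k=\cos\theta_\ell\,y_k+\sin\theta_\ell\,z_k,\qquad Ue_{k^*}=-\sin\theta_\ell\,y_k+\cos\theta_\ell\,z_k .
$$
Infinitely many columns and infinitely many basis vectors remain unused. Matching them by any bijection completes $U$ to an
orthogonal operator.

Let $D$ equal $d_\ell$ on $A_\ell$, and let $U'=\GS{DU}$. The planes spanned by $y_k,z_k$ and the lines spanned by the
remaining columns are mutually orthogonal and invariant under $D$. Hence $U'$ is obtained from $U$ by changing each
$\theta_\ell$ to $\theta'_\ell$.

The columns $k$ and $k^*$ contribute to $UXU^T$ the operator
$$
\big(x_k-(x_k-x_{k^*})\sin^2\theta_\ell\big)\,y_ky_k^T+\big(x_{k^*}+(x_k-x_{k^*})\sin^2\theta_\ell\big)\,z_kz_k^T ,
$$
plus multiples of $y_kz_k^T$ and $z_ky_k^T$. The latter have zero diagonal, since $y_k$ and $z_k$ have disjoint supports. So for
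$i\in A_\ell$,
$$
(U'XU'^T)_{ii}-(UXU^T)_{ii}=\frac{w_{\ell-1}\varphi_{\ell-1}(\theta_{\ell-1})-w_\ell\varphi_\ell(\theta_\ell)}{N_\ell}=0 .
$$
The points $U^T\Lambda U$ and $U'^T\Lambda U'$ are distinct. Otherwise the rows of $U$ and $U'$ would agree up to sign, whereas
$\theta'_\ell\ne\theta_\ell$.

Finally, an invariant subspace of $S$ spanned by canonical vectors is taken by $U$ to the span of a set of eigenvectors of
$\Lambda$. The support of each column of $U$ then lies in this set or in its complement. Every $A_\ell\cup A_{\ell+1}$ is such a
support, so the set is empty or contains all indices.
\qede

Theorem \ref{sharp} follows from Theorem \ref{main} and Propositions \ref{permutohedron} and \ref{counter}.

The operator just constructed is not tridiagonal, and for compact Jacobi operators the phenomenon cannot occur within a slice.
The proof uses a uniform commutator bound of the kind found in variance estimates for orthogonal polynomial ensembles \cite{BD}.

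\begin{prop}\label{liouville}
Let $\Lambda=\diag(\lambda_1>\lambda_2>\ldots>0)$ be compact and let $S\in\JL$. The BFR map is injective on $\FS$, whether or not
$\tr X$ is finite.
\end{prop}

\proof
All points of $\FS$ lie in $\JL$ and have the same slice, so it suffices to compare $S$ with $S_u$. Work in the basis of
eigenvectors of $S$, write $u_i=u(\lambda_i)$, and let $P^s_k$ be the projection on $e^{su(S)}V_k$. Differentiation gives
$$
\frac{d}{ds}P^s_k(i,i)=2\sum_jP^s_k(i,j)^2(u_i-u_j).
$$
If $S$ and $S_u$ have the same image, (\ref{layers}) therefore yields
$$
\sum_jC_{ij}(u_i-u_j)=0\quad\hbox{for all }i,\qquad C_{ij}=\int_0^1\sum_kc_kP^s_k(i,j)^2\,ds .
$$
Here $\sum_jC_{ij}\le x_1$, and $C_{ij}>0$ because no eigenvector is orthogonal to $e_1$. Let $(\chi_i)$ be finitely supported.
Multiply the $i$-th equation by $\chi_i^2u_i$, add, and symmetrize in $i$ and $j$. The result is
\begin{equation}\label{energy}
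\sum_{i,j}C_{ij}(\chi_iu_i-\chi_ju_j)^2=\sum_{i,j}C_{ij}u_iu_j(\chi_i-\chi_j)^2\le\|u\|^2\sum_{i,j}C_{ij}(\chi_i-\chi_j)^2 .
\end{equation}

Take $\chi_i=\chi(\lambda_i/\epsilon)$, where $\chi$ vanishes on $[0,1]$, is affine on $[1,2]$ and equals 1 beyond. With
$r(t)=(t-\sqrt{-1})^{-1}$ we have $|\chi(t)-\chi(t')|\le5|r(t)-r(t')|$ for $t,t'\ge0$. Since $S_{su}$ is tridiagonal,
$[P^s_k,S]$ has rank at most 2, and so does $[P^s_k,r(S/\epsilon)]$. The latter commutator has norm at most 1, so the square of its
Hilbert--Schmidt norm is at most 2. Hence
$$
\sum_{i,j}P^s_k(i,j)^2(\chi_i-\chi_j)^2\le50 .
$$
For fixed $k$ and $s$ this sum tends to zero with $\epsilon$, because $\chi_i\to1$ and $\sum_{i,j}P^s_k(i,j)^2=k$. As
$\sum_kc_k=x_1$ is finite, the right side of (\ref{energy}) tends to zero. Fatou's lemma gives
$\sum_{i,j}C_{ij}(u_i-u_j)^2=0$. Thus $u$ is constant on the eigenvalues, and $S_u=S$.
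\qede

\end{document}
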